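\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\title{Signature asymptotics, Brownian bridges, and curves of low regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

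\begin{document}
\maketitle

\begin{abstract}
The signature of a path is the sequence of its iterated integrals. For a $C^3$ curve of unit length, Hambly and Lyons showed that $n!$ times the Hilbert-Schmidt norm of the $n$th term converges to a functional of the curvature. Cass, Messadene and Turner extended this to a class of $C^2$ curves. We identify the limit for every path of finite length, and show that it is positive exactly when $\int_0^1t(1-t)|\gamma''_t|^2dt$ is finite. Our main contribution is a form of the theorem which remains informative when the limit is zero. For every curve with one-sided tangents and no cusps, the logarithm of the normalised norm is asymptotically equivalent to that of an explicit Brownian bridge functional, in which curvature is replaced by a random finite difference of the tangent. A single cusp can make this false. We conclude by deriving the optimal stretched-exponential lower bound, with its sharp constant, for curves with H\"older tangent, and the exact rate for planar curves whose angle is a fractional Brownian motion.
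\end{abstract}

\section{Introduction}
\subsection{Previous work}

A path acts on a controlled differential equation through its iterated integrals, and it is natural to ask how its geometry is reflected in their size. Let $\gamma$ be a non-constant continuous path of finite length in a separable real Hilbert space $\HH$, for instance $\R^d$. Its \textbf{signature} is the sequence of tensors
\[
S(\gamma)^n:=\int_{t_1<\dots<t_n}d\gamma_{t_1}\otimes\dots\otimes d\gamma_{t_n}\in\HH^{\otimes n}.
\]
We measure these in the Hilbert-Schmidt norm. After a dilation and a reparametrisation, $\gamma$ is a \textbf{unit-speed path} on $[0,1]$: it is Lipschitz, and its tangent $u:=\gamma'$ satisfies $|u|=1$ almost everywhere. Then $n!\norm{S(\gamma)^n}\le1$.

One line of work concerns the exponential scale. Hambly and Lyons \cite{HL} proved that
\begin{equation}\label{eq:weak}
\lim_{n\to\infty}\big(n!\norm{S(\gamma)^n}\big)^{1/n}=1
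\end{equation}
when $u$ is continuous. Chang, Lyons and Ni \cite{CLN} conjectured the same for all tree-reduced paths. Boedihardjo and Geng \cite{BG} treated a class of planar paths, and Medwed \cite{Med} has recently proved the conjecture. Schell \cite{Sch} shows moreover that, for such paths, the ratio of consecutive terms of the sequence $n!\norm{S(\gamma)^n}$ tends to one. These results exclude exponential decay, but do not distinguish between subexponential behaviours.

A second line concerns the sequence itself. Let $B$ be a standard Brownian bridge on $[0,1]$. For $\gamma$ of class $C^3$, it is shown in \cite{HL} that
\begin{equation}\label{eq:HL}
\lim_{n\to\infty}n!\norm{S(\gamma)^n}=c(\gamma):=\E\left[\exp\left(-\int_0^1B_t^2|\gamma_t''|^2dt\right)\right]^{1/2}.
\end{equation}
The work closest to ours is that of Cass, Messadene and Turner \cite{CMT}. They related \eqref{eq:HL} to Wasserstein distances between empirical measures on the line. Using results of del Barrio, Gin\'e and Utzet \cite{BGU} and of Bobkov and Ledoux \cite{BL}, they proved it for $C^2$ curves such that $|\gamma''|$ does not vanish and has a bounded derivative.

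\subsection{Contributions}

We first remove all hypotheses from \eqref{eq:HL}. For a function $f$ on $(0,1)$ with values in a Hilbert space, put
\[
J(f):=\int_0^1t(1-t)|f'(t)|^2dt
\]
if $f$ agrees almost everywhere with a locally absolutely continuous function, and $J(f):=\infty$ otherwise. For a quantile function this is the functional $J_2$ of \cite{BL}.

\begin{theorem}[The Hambly-Lyons limit for every path]\label{thm:limit}
Let $\gamma:[0,1]\to\HH$ be any unit-speed path. If $J(\gamma')<\infty$, then \eqref{eq:HL} holds and $c(\gamma)\ge e^{-J(\gamma')/2}>0$. If $J(\gamma')=\infty$, then $n!\norm{S(\gamma)^n}\to0$.
\end{theorem}

For polygons, and for many $C^1$ curves, the limit is therefore zero. Our main result gives the rate of decay. We say that $\gamma$ has \textbf{one-sided tangents} if a version of $u$ has one-sided limits everywhere, and call $t$ a \textbf{cusp} if $u(t+)=-u(t-)$. Extend $u$ to $\R$ by its boundary values, and define
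\begin{equation}\label{eq:Z}
Z_n(\gamma):=\E\left[\exp\left(-\frac n2\int_0^1\Big|u\Big(t+\frac{B_t}{\sqrt{2n}}\Big)-u\Big(t-\frac{B_t}{\sqrt{2n}}\Big)\Big|^2dt\right)\right].
\end{equation}
For smooth $\gamma$ the exponent converges to the one in \eqref{eq:HL}, but \eqref{eq:Z} involves no second derivative.

\begin{theorem}[The Hambly-Lyons formula without curvature]\label{thm:main}
Let $\gamma:[0,1]\to\HH$ be a unit-speed path, other than a straight segment, with one-sided tangents and no cusps. Then
\[
\lim_{n\to\infty}\frac{\log\big(n!\norm{S(\gamma)^n}\big)}{\log Z_n(\gamma)^{1/2}}=1.
\]
\end{theorem}

This covers every $C^1$ curve, whatever the modulus of continuity of its tangent, and it allows infinitely many corners. Example \ref{ex:cusp} shows that the conclusion can fail for an injective piecewise smooth curve with one cusp. The theorem is an equivalence of logarithms; we do not claim that the ratio of the quantities themselves converges.

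The functional $Z_n$ can be evaluated by spectral methods. For $0<\alpha<1$, let $\lambda_\alpha$ be the lowest eigenvalue of $-\frac12\frac{d^2}{dy^2}+|y|^{2\alpha}$ on $L^2(\R)$.

\begin{theorem}[Sharp rates for rough tangents]\label{thm:rates}
Let $0<\alpha<1$ and $K>0$. If a unit-speed path satisfies $|u(s)-u(t)|\le K|s-t|^\alpha$ for all $s,t$, then
\begin{equation}\label{eq:rate}
\liminf_{n\to\infty}\;n^{-\frac{1-\alpha}{1+\alpha}}\log\big(n!\norm{S(\gamma)^n}\big)\ge-\lambda_\alpha\Big(\frac K2\Big)^{\frac2{1+\alpha}}.
\end{equation}
The limit exists and equals the right-hand side
\begin{itemize}
\item[(i)] for a path in $\ell^2$ satisfying this H\"older bound;
\item[(ii)] almost surely for the planar path with $u(t)=(\cos K\Theta_t,\sin K\Theta_t)$, where $\Theta$ is a standard fractional Brownian motion with Hurst index $\alpha$.
\end{itemize}
\end{theorem}

Section \ref{sec:limit} proves Theorem \ref{thm:limit}. Weak convergence does not suffice for Theorem \ref{thm:main}, since the expectations involved can be carried by events whose probability is almost exponentially small. Section \ref{sec:inv} supplies the substitute, an invariance principle for logarithms of exponential functionals which is uniform over all small non-negative potentials. Section \ref{sec:main} applies it to prove Theorems \ref{thm:main} and \ref{thm:rates}.

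\section{The Hambly-Lyons limit and order statistics}\label{sec:limit}

Let $U_1,\dots,U_n,V_1,\dots,V_n$ be independent and uniform on $[0,1]$, and let $U_{(i)}$ and $V_{(i)}$ be the order statistics of the two samples. An ordered sample has density $n!$ on the simplex. Hence, as in \cite{HL,CMT},
\begin{equation}\label{eq:rep}
n!\,S(\gamma)^n=\E\bigotimes_{i=1}^nu(U_{(i)}),\qquad
A_n:=\big(n!\norm{S(\gamma)^n}\big)^2=\E\prod_{i=1}^n\ip{u(U_{(i)})}{u(V_{(i)})}.
\end{equation}

\subsection{A dichotomy for matched samples}

Following the idea of \cite{CMT}, we study the cost of matching the two samples in order. Put
\[
D_n(f):=\sum_{i=1}^n|f(U_{(i)})-f(V_{(i)})|^2,\qquad D_n^*(f):=\max_{i\le n}|f(U_{(i)})-f(V_{(i)})|^2.
\]
The moment bound below is the argument of \cite{BL}, and the proof of (ii) uses the linearisation of rank statistics due to Chernoff and Savage \cite{CS}. A related criterion for quantile processes in $L^1$ is given by Beare and Kaji \cite{BK}.

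\begin{proposition}[Dichotomy]\label{prop:dich}
Let $f$ be a bounded Borel function from $(0,1)$ to a separable Hilbert space.
\begin{itemize}
\item[(i)] If $J(f)<\infty$, then $\E D_n(f)\le2J(f)$, $D^*_n(f)\to0$ in probability, and $D_n(f)\to2\int_0^1B_t^2|f'(t)|^2dt$ in law.
\item[(ii)] If $J(f)=\infty$, then $\E e^{-D_n(f)/4}\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The law of $U_{(i)}$ is $\mathrm{Beta}(i,n+1-i)$. The associated Jacobi operator has spectral gap $n+1$, that is,
\[
\E|f(U_{(i)})-\E f(U_{(i)})|^2\le\tfrac1{n+1}\E\big[U_{(i)}(1-U_{(i)})|f'(U_{(i)})|^2\big].
\]
The densities of the $U_{(i)}$ sum to $n$, so $\E D_n(f)\le2J(f)$.

The process $\sqrt n(U_{(\lceil nt\rceil)}-V_{(\lceil nt\rceil)})$ converges in law to $\sqrt2B$ in the uniform norm. This gives both limits for any $g\in C^1[0,1]$ in place of $f$. By approximating $f'$ in $L^2(t(1-t)dt)$, we can choose $g$ with $J(f-g)$ as small as we wish. Now $\sqrt{D_n}$ and $\sqrt{D_n^*}$ are seminorms, and
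\[
\E D_n^*(f-g)\le\E D_n(f-g)\le2J(f-g),\qquad \E\int_0^1B_t^2|f'-g'|^2dt=J(f-g).
\]
These bounds are uniform in $n$, so both limits pass from $g$ to $f$.

(ii) For a smooth, compactly supported, vector-valued $\psi$ on $(0,1)$, put
\[
T_n(\psi):=\frac1{\sqrt n}\sum_i\ip{f(U_{(i)})-f(V_{(i)})}{\psi(i/n)},\qquad
L\psi(t):=\ip{f(t)}{\psi(t)}+\int_t^1\ip f{\psi'}.
\]
Let $\mathbb F_n$ be the empirical distribution function of the $U_j$. Put $\mathbb B_n(t):=\sqrt n(\mathbb F_n(t)-t)$ and $g:=\ip f{\psi'}$. Since $i/n=\mathbb F_n(U_{(i)})$, Taylor's formula gives
\[
\frac1{\sqrt n}\sum_i\ip{f(U_{(i)})}{\psi(i/n)}=\frac1{\sqrt n}\sum_j\ip{f(U_j)}{\psi(U_j)}+\frac1n\sum_jg(U_j)\mathbb B_n(U_j)+o_\PP(1).
\]
The second term on the right differs from $\int g\,\mathbb B_n$ by $n^{-3/2}\sum_{j,l}k(U_j,U_l)$, where the kernel $k$ is bounded and centred in each variable. This difference is $O(n^{-1/2})$ in $L^2$. Subtracting the same expansion for the second sample yields
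\[
T_n(\psi)=\frac1{\sqrt n}\sum_j\big(L\psi(U_j)-L\psi(V_j)\big)+o_\PP(1).
\]

Let $\psi_1,\dots,\psi_m$ be such functions, orthonormal in $L^2$, and let $\Sigma$ be the covariance matrix of the $L\psi_k(U_1)$. Bessel's inequality and the convergence of Riemann sums give $\sum_kT_n(\psi_k)^2\le(1+o(1))D_n(f)$. By the central limit theorem,
\[
\limsup_n\E e^{-D_n(f)/4}\le\det(1+\Sigma)^{-1/2}\le(1+\operatorname{tr}\Sigma)^{-1/2}.
\]
Suppose that the left-hand side is positive. Then there is a constant $C$ such that $\sum_k\Var L\psi_k(U_1)\le C$ for every such family. Put $h_j(t):=\sqrt2\sin(\pi jt)/(\pi j)$. The $h_j'$ are orthonormal and have mean zero, and $\int h_j'L\psi=\int\ip f{(h_j\psi)'}$. Hence
\begin{equation}\label{eq:bessel}
\sum_k\sum_{j\ge1}\Big(\int_0^1\ip f{(h_j\psi_k)'}\Big)^2\le C.
\end{equation}
Taking $j=1$ and a single $\psi$ shows that the distributional derivative $f'$ is locally in $L^2$, with $h_1f'\in L^2$. Now let the $\psi_k$ run through an orthonormal basis. Since $|h_j|\le h_1$ and $\sum_jh_j(t)^2=t(1-t)$, inequality \eqref{eq:bessel} becomes $J(f)\le C$, a contradiction.
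\end{proof}

\subsection{The limit for an arbitrary path}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $v$ take values in the unit sphere, with $J(v)<\infty$. Since $\ip{v(s)}{v(t)}=1-\frac12|v(s)-v(t)|^2$, Proposition \ref{prop:dich}(i) gives
\begin{equation}\label{eq:prodexp}
\prod_i\ip{v(U_{(i)})}{v(V_{(i)})}-e^{-D_n(v)/2}\to0
\end{equation}
in probability, and so in $L^1$. If $J(u)<\infty$, we take $v=u$ and obtain \eqref{eq:HL}. The lower bound on $c(\gamma)$ is Jensen's inequality.

Conversely, assume that $\limsup A_n>0$. Let $P:=u\otimes u$. Then $\norm{P(s)-P(t)}^2=2-2\ip{u(s)}{u(t)}^2$. Since $|x|\le e^{-(1-x^2)/2}$, we get $A_n\le\E e^{-D_n(P)/4}$. Proposition \ref{prop:dich}(ii) shows that $J(P)<\infty$.

The continuous version of $P$ takes values in the rank-one orthogonal projections. Locally it equals $v\otimes v$ with $v=Pw/|Pw|$, for a suitable fixed vector $w$. These local choices can be patched along $(0,1)$ by adjusting signs. The resulting unit vector field $v$ is locally absolutely continuous and $\norm{P'}^2=2|v'|^2$. Thus $J(v)<\infty$, and $u=\sigma v$ almost everywhere for a Borel function $\sigma$ with values $\pm1$. It remains to show that $\sigma$ is almost everywhere constant.

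Take $g\in C^1[0,1]$. The map $x\mapsto e^{-x^2/2}$ is $1$-Lipschitz, so \eqref{eq:prodexp} and Proposition \ref{prop:dich}(i) give
\[
\Big|A_n-\E\Big[e^{-D_n(g)/2}\prod_j\sigma(U_j)\sigma(V_j)\Big]\Big|\le\sqrt{2J(v-g)}+o(1).
\]
If one $U_j$ is replaced by an independent copy, the old and new values of $U_{(i)}$ are both among the $i$th and $(i+1)$th points of the pooled sample. The sum of the squared spacings of that sample has mean $O(1/n)$. Thus, for fixed $k$, replacing $U_1,\dots,U_k$ by independent copies inside $D_n(g)$ changes the expectation by $o(1)$. After this replacement, the factors $\sigma(U_1),\dots,\sigma(U_k)$ are independent of the rest. Consequently
\[
0<\limsup_nA_n\le\Big|\int_0^1\sigma\Big|^k+\sqrt{2J(v-g)}.
\]
As $k$ and $g$ are arbitrary, $|\int\sigma|=1$. Hence $u=\pm v$ and $J(u)<\infty$.
\end{proof}

\begin{example}[Spirals]
Let $u=(\cos\theta,\sin\theta)$. For $\theta(t)=\log\log(e/t)$ the limit is positive, although $u$ has no limit at $0$ and the curvature is not integrable. The limit is zero for the logarithmic spiral $\theta(t)=\log t$, and for the $C^1$ curve with $\theta(t)=|t-\frac12|^{1/2}$.
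\end{example}

\section{Order statistics and Brownian bridges in a small potential}\label{sec:inv}

We now regard the points $(nU_{(i)},nV_{(i)})$ as a random path in the plane, and compare it with the graph of a Brownian bridge. In this section $c$ and $C$ denote positive absolute constants, and $C_\eps$ depends only on $\eps$.

\subsection{An invariance principle for free energies}

Put $\ee:=(1,1)$ and $\ee^\perp:=(1,-1)$.

\begin{definition}[Blocks and free energies]
A \textbf{block} is a triple $I=(z,z',\ell)\in\R^2\times\R^2\times\{1,2,\dots\}$ such that
\[
r=r(I):=|z'-z-\ell\ee|^2/\ell\le\ell/4.
\]
Write $z=\tau\ee+x\ee^\perp$ and $z'=\tau'\ee+x'\ee^\perp$. For a bounded Borel function $W\ge0$ on $\R^2$, we define two random paths from $z$ to $z'$, and their energies.
\begin{itemize}
\item In \textbf{Model 1}, $z_0=z$ and $z_\ell=z'$. In each coordinate independently, $z_1,\dots,z_{\ell-1}$ are the order statistics of a uniform sample between the endpoints. The energy is $\En_1(W):=\sum_{k=1}^\ell W(z_k)$.
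\item In \textbf{Model 2}, $b$ is a Brownian bridge on $[\tau,\tau']$ from $x$ to $x'$, with variance $\frac12$ per unit time. The path is $t\ee+b_t\ee^\perp$, and the energy is $\En_2(W):=\int_\tau^{\tau'}W(t\ee+b_t\ee^\perp)\,dt$.
\end{itemize}
The \textbf{free energies} are $F_i=F_i(I;W):=-\log\E e^{-\En_i(W)}$.
\end{definition}

Both coordinates of $z'-z$ lie in $[\ell/2,3\ell/2]$, so $0\le F_i\le2\ell\sup W$. Note that $F_2$ does not depend on $\ell$.

\begin{proposition}[Invariance principle]\label{prop:inv}
For every $\eps>0$ there is $\eta>0$ such that, for every block $I$, every Borel function $W:\R^2\to[0,\eta]$ and $\{i,j\}=\{1,2\}$,
\[
F_i(I;W)\le(1+\eps)F_j(I;W)+\eps(1+r(I)).
\]
\end{proposition}

Scaling limits for walks in small potentials of a prescribed shape are known; see for example \cite{ISV}. Here $W$ has no regularity or scaling property, and $\eta$ is independent of the length of the block. We first show that $W$ may be smoothed, and then treat smooth potentials by induction on $\ell$.

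\subsection{Smoothing the potential}

Write $\Ent(Q|P)$ for relative entropy.

\begin{lemma}[Translating the potential]\label{lem:shift}
Let $P$ be the law of Model $i$ on a block with $\ell\ge2$, let $Q$ be a law with $\Ent(Q|P)<\infty$, and let $0\le W\le\eta$. Put
\[
a(w):=\E_Q\,\En_i(W(\cdot+w)),\qquad\Delta:=\eta\big(\Ent(Q|P)+1+r\big).
\]
Then $a(w)\le(1+\eps)a(w')+C_\eps(1+|w-w'|)^3\Delta$ for all $\eps>0$ and $w,w'\in\R^2$.
\end{lemma}

\begin{proof}
We may assume that $w'=0$ and $\eps\le1/4$. Both models are invariant under time reversal combined with the map $y\mapsto z+z'-y$. It is therefore enough to prove the inequality for the energy collected by the first half of the path, whose mean we again call $a$.

We compare this half with a free process started at $z$. In Model 1, this is the walk whose steps have independent standard exponential coordinates. In Model 2, it is obtained by replacing $b$ with a Brownian motion. The bridge is the free process conditioned on its endpoint. Hence the density of its first half is a ratio of Gamma or Gaussian densities, and is at most $Ce^{Cr}$. Let $h_k$ be the entropy of $Q$ relative to the free process, both restricted to the first $k$ units of time. On the first half, $h_k$ is non-decreasing and $\eta h_k\le C\Delta$.

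Consider Model 1. Let $\rho_k$ be the law of $z_k$ under $Q$, and let $p_L$ be the density of the sum of $L$ free steps. The chain rule for entropy and its contraction under marginals give
\[
\Ent(\rho_{k+L}|\rho_k*p_L)\le h_{k+L}-h_k.
\]
These differences sum over $k$ to at most $L\max h_k$. For probability measures $\mu$ and $\nu$, we also have
\[
\Big|\Big(\int W d\mu\Big)^{1/2}-\Big(\int Wd\nu\Big)^{1/2}\Big|^2\le\eta\int(\sqrt{d\mu}-\sqrt{d\nu})^2\le\eta\Ent(\mu|\nu).
\]
Apply this to $W(\cdot+w)$ and the pairs $(\rho_{k+L},\rho_k*p_L)$, and sum over $k$. At most $L$ terms on each side are unpaired, and each is at most $\eta$. With $a_L(w):=\int a(y)p_L(y-w)dy$, we obtain
\begin{equation}\label{eq:harm}
a\le(1+\eps)a_L+C_\eps L\Delta,\qquad a_L\le(1+\eps)a+C_\eps L\Delta.
\end{equation}
In Model 2 the same argument works for any time lag $T>0$, with integrals in place of sums. Averaging over $T$ with the $\mathrm{Gamma}(L,1)$ law gives \eqref{eq:harm} again. There $p_L(t\ee+y\ee^\perp)$ is proportional to $t^{L-3/2}e^{-t-y^2/t}$ for $t>0$.

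In both cases $|\nabla\log p_L|\le CL^{-2/5}$ within distance $2L^{3/5}$ of $L\ee$, for large $L$. The integral of $(1+|y|)^3p_L(y)$ over $\{|y-L\ee|>L^{3/5}\}$ decays faster than any power of $L$. So there is $L_\eps$ such that, for $L\ge\max(L_\eps,|w|^3)$,
\[
\int\big(p_L(y-w)-(1+\eps)p_L(y)\big)_+(1+|y|)^3dy\le\eps.
\]
Choose the least such $L$. Put $s:=\sup_ya(y)/(1+|y|)^3$, which is finite because $a$ is bounded. Then $a_L(w)\le(1+\eps)a_L(0)+\eps s$, and \eqref{eq:harm} gives
\[
a(w)\le(1+\eps)^3a(0)+2\eps s+C_\eps(1+|w|)^3\Delta.
\]
This implies $s\le4a(0)+C_\eps\Delta$. Substituting this bound and renaming $\eps$ proves the lemma.
\end{proof}

\subsection{Slowly varying potentials}

The next proof halves the block repeatedly, as in the construction of Koml\'os, Major and Tusn\'ady \cite{KMT}. We compare the densities of the midpoints rather than coupling them. This produces relative errors in the free energy, and these are summable over the scales.

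\begin{lemma}[Comparison by halving]\label{lem:halving}
For $0<\eps<1/4$ there are $\ell_0,M\ge1$ and $\eta\in(0,1]$ with the following property. Suppose that $0\le W\le\eta$ and
\begin{equation}\label{eq:slow}
W(y')\le(1+|y-y'|/M)^6\,W(y)\qquad\text{for all }y,y'\in\R^2.
\end{equation}
Then $F_i\le(1+2\eps)F_j+\eps r$ for $\{i,j\}=\{1,2\}$, on every block with $\ell\ge\ell_0$.
\end{lemma}

\begin{proof}
We choose, in this order, $\theta\le\eps/4$ small, $\ell_0$ large, $M$ large and $\eta$ small. We prove by induction on $\ell\ge\ell_0$ that
\begin{equation}\label{eq:ind}
F_i\le p_\ell F_j+\theta\,(r-\ell^{1/10})_+,\qquad p_\ell:=1+2\eps-\ell^{-1/10}\in[1+\eps,2].
\end{equation}
If $r>\theta^2\ell$, this follows from $F_i\le2\eta\ell$. We assume from now on that $r\le\theta^2\ell$. Let $d$ be the maximal distance of the path from $z$. In both models $\E d^{12}\le C\ell^{12}$.

\emph{Step 1: short blocks.} Suppose that $\ell<2\ell_0$. Put $Y:=(1+d/M)^6$, $m_1:=\ell W(z)$ and $m_2:=(\tau'-\tau)W(z)$. Then $m_i/Y\le\En_i\le m_iY$ by \eqref{eq:slow}. By convexity,
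\[
m_i-(e^{m_i}-1)\E(Y-1)\le F_i\le m_i\E Y.
\]
Here $m_i\le3\ell_0$ and $|m_1-m_2|\le\theta m_1$, while $\E Y\to1$ uniformly as $M\to\infty$. Thus $F_i\le(1+\eps)F_j$ for large $M$.

\emph{Step 2: the midpoint.} Suppose that $\ell\ge2\ell_0$. Put $\ell_1:=\lfloor\ell/2\rfloor$, $\ell_2:=\lceil\ell/2\rceil$, $\mu:=\ell_1/\ell$ and $\sigma^2:=\ell\mu(1-\mu)$. In Model 1, let $w:=z_{\ell_1}$. In Model 2, let $w$ be the position of the path at time $\tau+\beta(\tau'-\tau)$, where $\beta$ is an independent $\mathrm{Beta}(2\ell_1,2\ell_2)$ variable. Given $w$, the two parts of the path are independent copies of the same model on $I_1:=(z,w,\ell_1)$ and $I_2:=(w,z',\ell_2)$. Write
\[
w=z+\mu(z'-z)+\sigma\xi.
\]
Let $\pi_i$ be the density of $\xi$ in Model $i$, and let $\varphi$ be the standard Gaussian density on $\R^2$. We claim that in both models
\begin{align}
|\log(\pi_i/\varphi)(\xi)|&\le C\ell^{-1/2}(1+\sqrt r+|\xi|)(1+|\xi|^2)\quad\text{on }G:=\{|\xi|\le\theta\sqrt\ell\},\label{eq:dens}\\
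\PP(|\xi|>y)&\le Ce^{-cy^2}\quad\text{for }y\ge0.\label{eq:tail}
\end{align}
Indeed, let $X_N$ be a $\mathrm{Beta}(\mu N,(1-\mu)N)$ variable, centred and multiplied by $\sqrt{N/(\mu(1-\mu))}$. It has Gaussian tails, uniformly in $N$. By Stirling's formula, its log-density at $y$ differs from the standard Gaussian one by $O((1+|y|^3)/\sqrt N)$ for $|y|\le\sqrt N/2$. In Model 1, the coordinates of $\xi$ are independent copies of $X_\ell$, multiplied by the coordinates of $(z'-z)/\ell$. In Model 2, write $\xi=(\xi_\parallel\ee+\xi_\perp\ee^\perp)/\sqrt2$. Then $\xi_\parallel=X_{2\ell}(\tau'-\tau)/\ell$. Given $\beta$, the variable $\xi_\perp$ is Gaussian with mean $\xi_\parallel(x'-x)/(\tau'-\tau)$ and variance $(\tau'-\tau)\beta(1-\beta)/\sigma^2$. Both claims follow, because $|(z'-z)/\ell-\ee|=\sqrt{r/\ell}$.

\emph{Step 3: the induction hypothesis.} Put $R:=\ell^{1/10}$ and $v:=(z'-z-\ell\ee)/\sqrt\ell$, so that $|v|^2=r$. The two parts have
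\[
r_1=|\sqrt\mu\,v+\sqrt{1-\mu}\,\xi|^2,\qquad r_2=|\sqrt{1-\mu}\,v-\sqrt\mu\,\xi|^2.
\]
Thus $r_1+r_2=r+|\xi|^2$, and $I_1,I_2$ are blocks when $\xi\in G$. Also $r_k\le0.51(\sqrt r+|\xi|)^2\le0.55r+8|\xi|^2$, and $\ell_k^{1/10}\ge0.9R$. Considering separately the cases in which one or both of the terms on the left are positive, we find
\[
\sum_{k=1}^2(r_k-\ell_k^{1/10})_+\le(r-1.6R)_++\chi(\xi),\qquad\chi(\xi):=(8|\xi|^2-R/50)_+.
\]
The function $\chi$ vanishes on $G_0:=\{|\xi|\le\sqrt R/20\}\subset G$. Put $f_i(\xi):=-\log\E[e^{-\En_i}\mid\xi]$ and $p:=p_{\ell_2}$. Then $e^{-F_i}=\int e^{-f_i}\pi_i$, and $f_i=F_i(I_1)+F_i(I_2)$ on $G$. By induction,
\begin{equation}\label{eq:children}
f_i\le pf_j+\theta(r-1.6R)_++\theta\chi\quad\text{on }G.
\end{equation}

By \eqref{eq:tail} and $F_j\le2\eta\ell$, we have $\int_{G^c}\pi_j\le\ell^{-1}e^{-F_j}$. H\"older's inequality therefore gives
\[
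(1-\ell^{-1})e^{-F_j}\le\int_Ge^{-f_j}\pi_j\le\Big(\int_Ge^{-pf_j-\theta\chi}\pi_i\Big)^{1/p}\Gamma^{1-1/p},\qquad
\Gamma:=\int_G\Big(\frac{e^{\theta\chi}\pi_j}{\pi_i}\Big)^{\frac1{p-1}}\pi_j.
\]
Together with \eqref{eq:children}, this yields
\begin{equation}\label{eq:holder}
F_i\le pF_j+\theta(r-1.6R)_++(\log\Gamma)_++4/\ell.
\end{equation}
By \eqref{eq:dens}, the integrand of $\Gamma$ is at most $\varphi\exp(C\theta(1+|\xi|^2)/\eps)$. Our choice of $\theta$ makes this at most $\varphi\exp((1+|\xi|^2)/4)$. Hence $\Gamma\le C$, and the contribution of $G\setminus G_0$ to $\Gamma$ is at most $Ce^{-cR}$. If $r>1.6R$, then \eqref{eq:ind} follows from \eqref{eq:holder}, since $0.6\,\theta R$ exceeds the last two terms there.

\emph{Step 4: the case $r\le1.6R$.} Since $p_\ell-p\ge\ell^{-1/10}/20$, it suffices to show that
\begin{equation}\label{eq:goal}
F_i\le(p+C\ell^{-1/6})F_j.
\end{equation}
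On $G_0$, the right-hand side of \eqref{eq:dens} is now at most $C\ell^{-7/20}$. It follows that $\Gamma\le1+\ell^{-1/3}$, and that $\pi_i\le(1+\ell^{-1/3})\pi_j$ on $G_0$. If $F_j\ge\ell^{-1/6}$, then \eqref{eq:holder} gives \eqref{eq:goal}.

Suppose finally that $F_j<\ell^{-1/6}$. We use the identity $1-e^{-F_i}=\int(1-e^{-f_i})\pi_i$. On $G_0$ we have $1-e^{-f_i}\le p(1-e^{-f_j})$, by \eqref{eq:children}. So the integral over $G_0$ is at most $p(1+\ell^{-1/3})F_j$. By \eqref{eq:slow}, \eqref{eq:tail} and the Cauchy-Schwarz inequality, the rest is at most
\[
\E[\En_i;\,\xi\notin G_0]\le C\ell^7e^{-cR}\,W(z).
\]
On the other hand, $d\le C\ell$ with probability at least $1/2$, so \eqref{eq:slow} gives $F_j\ge\E(1-e^{-\En_j})\ge c\ell^{-6}W(z)$. Altogether,
\[
1-e^{-F_i}\le y:=(p+3\ell^{-1/3})F_j\le3\ell^{-1/6}.
\]
Hence $F_i\le y+y^2$, which proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inv}]
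Assume that $\eps<1/4$, and take $\ell_0\ge2$ and $M$ from Lemma \ref{lem:halving}. For $\ell<\ell_0$ it is enough to have $2\eta\ell_0\le\eps$, so suppose that $\ell\ge\ell_0$. Let $\kappa$ be the probability density on $\R^2$ proportional to $(1+|w|/M)^{-6}$. Its third moment is $CM^3$, and $\overline W:=\int W(\cdot+w)\kappa(w)dw$ satisfies \eqref{eq:slow}. Recall the Gibbs variational formula
\[
F_i(I;W)=\min_Q\big\{\E_Q\En_i(W)+\Ent(Q|P)\big\}.
\]
Apply Lemma \ref{lem:shift} to the minimiser, with $w'=0$, and integrate in $w$ against $\kappa$. If $\eta$ is small in terms of $\eps$ and $M$, we get
\[
F_i(I;\overline W)\le(1+\eps)F_i(I;W)+\eps(1+r).
\]
Using instead the minimiser for $\overline W$, taking $w=0$ and integrating in $w'$, we get the same inequality with $W$ and $\overline W$ exchanged. Combining these with Lemma \ref{lem:halving} for $\overline W$ proves the proposition with $C\eps$ in place of $\eps$.
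\end{proof}

\section{Signature projections and Brownian functionals}\label{sec:main}

This section proves Theorems \ref{thm:main} and \ref{thm:rates}. The relevant potential is
\[
\Psi(s,t):=1-\ip{u(s/n)}{u(t/n)}=\tfrac12|u(s/n)-u(t/n)|^2.
\]
Indeed, $A_n=\E\prod_i(1-\Psi(nU_{(i)},nV_{(i)}))$. By Brownian scaling, $Z_n=\E e^{-\En_2(\Psi)}$ for Model 2 run from $0$ to $n\ee$. Near the diagonal $\Psi$ is small, except at large corners, where the factors $1-\Psi$ may even be negative. The argument has three parts.
\begin{enumerate}
\item Section \ref{sub:sig} cuts the signature at the large corners and applies Proposition \ref{prop:inv} to the pieces.
\item Section \ref{sub:brown} cuts $Z_n$ at the same points, which completes the proof of Theorem \ref{thm:main}.
\item Section \ref{sub:rates} evaluates $Z_n$ for rough tangents.
\end{enumerate}

\begin{assumptions}[Standing assumptions]
Let $\gamma$ be as in Theorem \ref{thm:main}, with $u$ right-continuous. We allow any extension of $u$ to a unit vector field on $\R$ which is continuous at all points outside $(0,1)$ and constant near $\pm\infty$.
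\begin{itemize}
\item[(i)] Fix $\eps<1/10$, and take $\eta\le\eps$ as in Proposition \ref{prop:inv}. Let $c_1<\dots<c_m$ be the points $t$ at which $1-\ip{u(t-)}{u(t+)}\ge\eta/2$. If $u$ is discontinuous, we take $\eta$ so small that $m\ge1$. Put $c_0:=0$ and $c_{m+1}:=1$.
\item[(ii)] Let $\mathcal Q$ be the set of $(s,t)$ such that $\min(s,t)<nc_j\le\max(s,t)$ for some $1\le j\le m$. Put $W:=\min(\Psi,\eta)$ off $\mathcal Q$, and $W:=0$ on $\mathcal Q$. By compactness there is $\delta_0>0$ such that $\Psi=W$ on $\{|s-t|\le2\delta_0n\}\setminus\mathcal Q$.
\item[(iii)] Let $G_n$ be the sum over $0\le j\le m$ of the free energies of $W$ in Model 2 from $nc_j\ee$ to $nc_{j+1}\ee$. Since $u$ is continuous almost everywhere, Jensen's inequality and dominated convergence give $G_n=o(n)$.
\end{itemize}
In Sections \ref{sub:sig} and \ref{sub:brown}, constants may depend on these data but not on $n$. The constants in $O(\eps)$ are absolute.
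\end{assumptions}

\subsection{Cutting the signature at the corners}\label{sub:sig}

Let $\delta\le\delta_0$ be small. Let $\mathcal K$ be the set of $\kk\in\mathbb Z^m$ with $|k_j-nc_j|\le\delta n+1$ for all $j$; it has one element if $m=0$. Let $\Omega_\kk$ be the event that $\max_i|U_{(i)}-i/n|\le\delta$ and that, for each $j$, exactly $k_j$ of the $U_i$ lie below $c_j$. Put
\[
X_\kk:=\E\Big[\bigotimes_iu(U_{(i)});\,\Omega_\kk\Big].
\]
By the Dvoretzky-Kiefer-Wolfowitz inequality \cite{Mas}, the disjoint events $\Omega_\kk$, $\kk\in\mathcal K$, have total probability at least $1-2e^{-2n\delta^2}$. Therefore
\begin{equation}\label{eq:trunc}
\Big\|n!\,S(\gamma)^n-\sum_{\kk\in\mathcal K}X_\kk\Big\|\le2e^{-2n\delta^2}.
\end{equation}

\begin{lemma}[Corners cause no cancellation]\label{lem:riesz}
If $\delta$ is small enough, then for large $n$,
\[
c\sum_\kk\norm{X_\kk}^2\le\Big\|\sum_\kk X_\kk\Big\|^2\le C\sum_\kk\norm{X_\kk}^2.
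\]
\end{lemma}

\begin{proof}
Put $a_j:=u(c_j-)$ and $a_j':=u(c_j+)$. These are linearly independent, because there are no cusps. To each tensor slot $i$ with $|i-nc_j|\le2\delta n$ we attach a label $v_i(\kk)$, equal to $a_j$ if $i\le k_j$ and to $a_j'$ otherwise. On $\Omega_\kk$, the distance from $u(U_{(i)})$ to this label is uniformly small when $\delta$ is small.

The quantity $\norm{X_\kk}^2$ is the expectation in \eqref{eq:rep} with both samples restricted to $\Omega_\kk$. On that event all the factors are positive. Fix $\beta\in(0,1)$ and a finite family of bounded operators on $\HH$. Apply operators $L_i$ from the family in a set $N$ of labelled slots, and the identity elsewhere. For small $\delta$, comparing the two products factor by factor gives
\begin{equation}\label{eq:slots}
\Big\|\Big(\bigotimes_{i\in N}L_i\Big)X_\kk\Big\|\le\prod_{i\in N}\big(|L_iv_i(\kk)|+\beta\big)\norm{X_\kk}.
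\end{equation}

We use two kinds of operators. First, let $T_j:=\exp(-t(a_j\otimes a_j-a_j'\otimes a_j'))$, which is self-adjoint. Both $|T_ja_j|^2$ and $|T_j^{-1}a_j'|^2$ equal $1-2t(1-\ip{a_j}{a_j'}^2)+O(t^2)$. Fix $t>0$ and $\vartheta<1$ such that $|T_ja_j|<\vartheta$ and $|T_j^{-1}a_j'|<\vartheta$ for all $j$. Second, choose $E_j$ with $E_ja_j=a_j$ and $E_ja_j'=0$. Let $\Pi_\kk$ apply $E_j$ in slot $k_j$ and $1-E_j$ in slot $k_j+1$, for every $j$. Put $Y_\kk:=\Pi_\kk^*X_\kk$.

The labels of $\kk$ and $\kk'$ differ in $|\kk-\kk'|_1$ slots. In each such slot, apply $T_j$ to the tensor labelled $a_j$ and $T_j^{-1}$ to the other tensor. This preserves inner products. Since $\Pi_\kk$ affects only $2m$ slots, \eqref{eq:slots} gives, for small $\beta$,
\[
|\ip{X_\kk}{X_{\kk'}}|+|\ip{Y_\kk}{X_{\kk'}}|+|\ip{Y_\kk}{Y_{\kk'}}|\le C\vartheta^{|\kk-\kk'|_1}\norm{X_\kk}\norm{X_{\kk'}},
\]
with $C$ independent of $\beta$. By Schur's test, $\norm{\sum X_\kk}^2$ and $\norm{\sum Y_\kk}^2$ are both at most $C\sum\norm{X_\kk}^2$.

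The factors of $\Pi_\kk$ fix the corresponding labels of $\kk$. If $\kk'\ne\kk$, one of them annihilates the corresponding label of $\kk'$. So \eqref{eq:slots}, together with a telescoping sum for $\Pi_\kk-1$, gives $\norm{\Pi_\kk X_{\kk'}-1_{\kk=\kk'}X_\kk}\le C\beta\norm{X_{\kk'}}$. Hence
\[
\big|\ip{Y_\kk}{X_{\kk'}}-1_{\kk=\kk'}\norm{X_\kk}^2\big|\le C\min\big(\beta,\vartheta^{|\kk-\kk'|_1}\big)\norm{X_\kk}\norm{X_{\kk'}}.
\]
For small $\beta$, Schur's test now gives $\ip{\sum Y_\kk}{\sum X_\kk}\ge\frac12\sum\norm{X_\kk}^2$. The lower bound follows from the Cauchy-Schwarz inequality.
\end{proof}

\begin{proposition}[The signature in terms of $G_n$]\label{prop:A}
We have
\[
-\log A_n=\tfrac m2\log n+(1+O(\eps))G_n+O(1).
\]
If $m=0$, the last term can be replaced by $O(\eps)+o(1)$.
\end{proposition}

\begin{proof}
Put $\En:=\sum_iW(nU_{(i)},nV_{(i)})$. When both samples satisfy $\Omega_\kk$, we have $\Psi=W\le\eps$ at all these points. So the product in \eqref{eq:rep} lies between $e^{-(1+\eps)\En}$ and $e^{-\En}$. Let $\PP_\kk$ denote conditioning on both samples having the counts $\kk$, and let $q_\kk$ be the probability that one sample has these counts. Up to exponentially small additive errors,
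\begin{equation}\label{eq:sandwich}
\sum_{\kk\in\mathcal K}q_\kk^2\,\big(\E_\kk e^{-\En}\big)^{1+\eps}\le\sum_{\kk\in\mathcal K}\norm{X_\kk}^2\le\sum_{\kk\in\mathcal K}q_\kk^2\,\E_\kk e^{-\En},
\end{equation}
where the first inequality uses Jensen's inequality.

Put $k_0:=0$ and $k_{m+1}:=n$. Under $\PP_\kk$, the points form independent copies of Model 1 on
\[
I_j:=(nc_j\ee,\;nc_{j+1}\ee,\;k_{j+1}-k_j+1),\qquad0\le j\le m.
\]
These are blocks if $\delta$ is small, and $W$ vanishes at their endpoints. With $r_\kk:=\sum_jr(I_j)$, Proposition \ref{prop:inv} gives
\[
\big|\log\E_\kk e^{-\En}+G_n\big|\le\eps(G_n+m+1+r_\kk).
\]
For small $\delta$, Stirling's formula gives $cn^{-m/2}e^{-r_\kk}\le q_\kk\le Cn^{-m/2}e^{-r_\kk/8}$ on $\mathcal K$. Up to an additive constant, $r_\kk$ is comparable to $\sum_j(k_j-nc_j)^2/n$. So both sums $\sum_\kk q_\kk^2e^{\pm2\eps r_\kk}$ are of exact order $n^{-m/2}$. The first assertion now follows from \eqref{eq:trunc}, \eqref{eq:sandwich} and Lemma \ref{lem:riesz}. The exponentially small errors are negligible because $G_n=o(n)$.

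If $m=0$, each sum has a single term, with $q_\kk=1$ and $r_\kk=2/(n+1)$. Lemma \ref{lem:riesz} is then not needed, and the second assertion follows.
\end{proof}

\subsection{Cutting the Brownian functional at the corners}\label{sub:brown}

\begin{proposition}[The Brownian functional in terms of $G_n$]\label{prop:Z}
Put $\Phi:=\frac m2\log n+G_n$. Then $-\log Z_n=(1+o(1))\Phi+o(1)$.
\end{proposition}

\begin{proof}
Let $b$ be the bridge of Model 2 on $[0,n]$. If $m=0$, then $\Psi=W$ along the path unless $\sup|b|>\delta_0n$. This event has exponentially small probability, which proves the claim.

Suppose that $m\ge1$, so that $\frac12\log n\le\Phi=o(n)$. Let $q$ be the density of $x=(x_j)_{j\le m}:=(b_{nc_j})_{j\le m}$, and let $\PP^x$ be the law of $b$ given $x$. Then $q(0)$ is of exact order $n^{-m/2}$, and $e^{-G_n}=\E^0e^{-\En_2(W)}$.

Since $u$ has one-sided limits and $W=0$ on $\mathcal Q$, the function $W$ is $o(1)$ within distance $o(n)$ of the points $nc_j\ee$. Choose $L=o(n)$ with $L/\Phi\to\infty$ so slowly that $L\omega=o(\Phi)$, where $\omega$ is the supremum of $W$ within distance $2L$ of these points. We call the intervals $|t-nc_j|<L$, $1\le j\le m$, \emph{windows}. Let $\En^{\rm out}$ be the part of $\En_2(W)$ collected outside the windows. Consider the events
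\begin{align*}
\mathcal G&:=\big\{|b_t-x_j|\le C_1\sqrt{\Phi(1+|t-nc_j|)}\text{ for all }j\text{ and }t\big\},\\
\mathcal O&:=\big\{|b_t|\le3C_1\sqrt{\Phi|t-nc_j|}\text{ for all }j\text{ and all }t\text{ outside the windows}\big\}.
\end{align*}
For large $C_1$, Gaussian tail bounds and a union bound over unit time intervals show that $\mathcal G^c$ has probability at most $e^{-2\Phi}$, under both $\PP$ and $\PP^0$. Under $\PP^0$, the event $\mathcal G$ implies $\mathcal O$, and it implies that $\En_2(W)-\En^{\rm out}\le2mL\omega=o(\Phi)$. Hence $\E^0[e^{-\En^{\rm out}};\mathcal O]=e^{-G_n+o(\Phi)}$.

By the Markov property, the joint density of $x$ and the path outside the windows depends on $x$ only through the factor
\[
\prod_j\exp\Big(-\frac{(x_j-b_{nc_j-L})^2+(x_j-b_{nc_j+L})^2}L\Big).
\]
Fix a large constant $C_2$. On $\mathcal O$, and for $|x|_\infty\le C_2\Phi$, the ratio of this factor to its value at $x=0$ is $\exp(O(\Phi\sqrt{\Phi/L}))=e^{o(\Phi)}$. Therefore
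\begin{equation}\label{eq:outside}
q(x)\,\E^x\big[e^{-\En^{\rm out}};\mathcal O\big]=e^{-\Phi+o(\Phi)}\qquad\text{uniformly for }|x|_\infty\le C_2\Phi.
\end{equation}

For the upper bound on $Z_n$, note that $\sup|b|=o(n)$ on $\mathcal G$. If moreover $|x_j|>C_2\Phi$, then $|b_t|>|t-nc_j|$ whenever $|t-nc_j|\le|x_j|/2$. At these times the two coordinates of the path lie on opposite sides of $nc_j$, and so $\Psi\ge\eta/4$. Thus $\En_2(\Psi)\ge\eta|x_j|/4\ge2\Phi$. If instead $|x|_\infty\le C_2\Phi$, then $\mathcal G$ implies $\mathcal O$. Since $\Psi\ge W$, integrating \eqref{eq:outside} gives
\[
Z_n\le2e^{-2\Phi}+(2C_2\Phi)^me^{-\Phi+o(\Phi)}=e^{-\Phi+o(\Phi)}.
\]

For the lower bound, take $|x|_\infty\le1$ and condition on a path outside the windows which satisfies $\mathcal O$. This path avoids $\mathcal Q$ and stays within $o(n)$ of the diagonal, so $\Psi=W$ along it. In the $j$th window, $b_t$ is conditionally Gaussian. Its mean is at most $1+\frac12|t-nc_j|$ in absolute value, and its variance is at most $|t-nc_j|$. So the expected time during which $|b_t|\ge|t-nc_j|$ is $O(1)$. At all other times in the window $\Psi\le\omega$, and $\Psi\le2$ everywhere. By Jensen's inequality, the windows contribute a factor of at least $e^{-o(\Phi)}$. Integrating \eqref{eq:outside} over $|x|_\infty\le1$ gives $Z_n\ge e^{-\Phi+o(\Phi)}$.
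\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $u$ is discontinuous, then $m\ge1$ and $\Phi\to\infty$. If $u$ is continuous, then $m=0$, and $\lim A_n<1$ by Theorem \ref{thm:limit}, because $\gamma$ is not a segment. In either case, Propositions \ref{prop:A} and \ref{prop:Z} give
\[
\limsup_{n\to\infty}\Big|\frac{\log Z_n}{\log A_n}-1\Big|\le C_\gamma\,\eps,
\]
where $C_\gamma$ does not depend on $\eps$. Let $\eps\to0$.
\end{proof}

\begin{example}[A cusp]\label{ex:cusp}
Let $u(t)=(1,0)$ for $t<\frac12$, and $u(t)=-(\cos(t-\frac12),\sin(t-\frac12))$ for $t\ge\frac12$. This is a segment followed by a circular arc, and it is injective. Define $\tilde\gamma$ by changing $u$ to $-(1,0)$ on $[\frac12,\frac12+\delta]$. The backtracking cancels, so $\tilde\gamma$ has the signature of a path of length $1-2\delta$. Telescoping the tensor product in \eqref{eq:rep} gives
\[
n!\norm{S(\gamma)^n}\le n\norm{\gamma'-\tilde\gamma'}_{L^1}+(1-2\delta)^n\le n\delta^2/2+e^{-2n\delta}.
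\]
With $\delta=n^{-1}\log n$, we get $A_n\le n^{-2+o(1)}$. On the other hand, the event $|b_{n/2}|\le1$ has probability of order $n^{-1/2}$. Given this event, the expected time during which $|b_t|\ge|t-n/2|$ is bounded, and $\Psi\le2b_t^2/n^2$ at all other times. Jensen's inequality gives $Z_n\ge cn^{-1/2}$. The ratio in Theorem \ref{thm:main} therefore has lower limit at least $4$.
\end{example}

\subsection{Computing the rate of decay explicitly}\label{sub:rates}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
Put $h:=(n/2)^{-1/(1+\alpha)}$, $\Lambda:=h^{\alpha-1}=(n/2)^{(1-\alpha)/(1+\alpha)}$ and $y_t:=\sqrt\Lambda B_t$. Then
\[
Z_n=\E e^{-\Lambda N(y)^2},\qquad N(y)^2:=h^{-2\alpha}\int_0^1|u(t+hy_t/2)-u(t-hy_t/2)|^2dt.
\]
Let $g(y):=K^2|y|^{2\alpha}$ and $g_R^-(y):=g(\min(|y|,R))$. Let $g_R^+$ equal $g$ on $[-R,R]$ and $+\infty$ elsewhere. For each of these three potentials $f$, the Feynman-Kac formula \cite{Kac} gives
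\begin{equation}\label{eq:kac}
\lim_{\Lambda\to\infty}-\frac1\Lambda\log\E\exp\Big(-\Lambda\int_0^1f(y_t)dt\Big)=\lambda(f),
\end{equation}
where $\lambda(f)$ is the lowest eigenvalue of $-\frac12\frac{d^2}{dy^2}+f$. By scaling, $\lambda(g)=\lambda_\alpha K^{2/(1+\alpha)}$. By the variational principle, $\lambda(g_R^\pm)\to\lambda(g)$ as $R\to\infty$.

Inequality \eqref{eq:rate} is trivial for a segment. Otherwise, by Theorem \ref{thm:main}, it is equivalent to $\liminf\Lambda^{-1}\log Z_n\ge-\lambda(g)$. This follows from \eqref{eq:kac}, since the H\"older bound gives $N(y)^2\le\int g(y_t)dt$.

For (i) and (ii) we must show that $\Lambda^{-1}\log Z_n\to-\lambda(g)$. We define $u$ on $[-1,2]$ and extend it by constants, as the standing assumptions permit. Call an event for $B$ \emph{negligible} if its probability is $o(e^{-C\Lambda})$ for every $C$. The event $\sup|hy_t|>h^{\alpha/2}$ has probability at most $2e^{-2/h}$. It is therefore negligible, and we discard it.

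(i) The kernel $\exp(-K^2|s-t|^{2\alpha}/2)$ is positive definite. So it equals $\ip{u(s)}{u(t)}$ for a unit vector field $u$ in $\ell^2$. This field satisfies the H\"older bound, and $N(y)^2=(1+o(1))\int g(y_t)dt$ uniformly. Now apply \eqref{eq:kac}.

(ii) Take $\Theta$ to be two-sided. Almost surely it is $\nu$-H\"older on $[-1,2]$ for every $\nu<\alpha$. Fix $\nu\in(\alpha/2,\alpha)$ with $\nu+\alpha\nu/4>\alpha$. Divide $[0,1]$ into $k:=\lceil h^{\alpha/2-1}\rceil$ equal intervals $I$. For a real number $a$, put
\[
m_I(a)^2:=kh^{-2\alpha}\int_I|\Theta_{t+ha/2}-\Theta_{t-ha/2}|^2dt.
\]
We claim that almost surely, for each integer $R\ge1$ and uniformly in $I$ and $a$,
\begin{equation}\label{eq:windows}
m_I(a)\ge\min(|a|,R)^\alpha-o(1)\ \text{ for }|a|\le1/h,\qquad m_I(a)\le|a|^\alpha+o(1)\ \text{ for }|a|\le R.
\end{equation}

By self-similarity, $m_I(a)$ has the law of $\norm Y_T:=(T^{-1}\int_0^TY_t^2dt)^{1/2}$, where $T:=1/(kh)\sim h^{-\alpha/2}$ and $Y_t:=\Theta_{t+a/2}-\Theta_{t-a/2}$. This is a stationary Gaussian process with variance $|a|^{2\alpha}$ and spectral density $c_\alpha\sin^2(a\omega/2)|\omega|^{-1-2\alpha}$. For any centred stationary Gaussian process $Y$ with spectral density $f$ and variance $v$, Gaussian concentration gives
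\begin{equation}\label{eq:conc}
\PP\big(|\norm Y_T-\sqrt v|>\eps\big)\le Ce^{-c\eps^2/\varsigma^2},\qquad\varsigma^2:=\int_{|\omega|\le\omega_1}f+\frac{2\pi}T\sup_{|\omega|>\omega_1}f,
\end{equation}
for every $\omega_1>0$. Indeed, $\varsigma^2$ bounds the norm of the covariance operator on $L^2([0,T],dt/T)$. For $|a|\le R$, the choice $\omega_1=T^{-1/4}$ bounds $\varsigma^2$ by a negative power of $T$. This controls the upper bound in \eqref{eq:windows}.

For the lower bound, remove the frequencies $|\omega|\le\omega_0$ from $Y$. By Anderson's inequality this can only increase the probability that $\norm Y_T$ lies below a given level. The remaining process satisfies \eqref{eq:conc} with $\varsigma^2=O(1/T)$, uniformly in $a$. Its variance is $v=|a|^{2\alpha}\phi(\omega_0|a|)$, where
\[
\phi(s):=c_\alpha\int_{|\omega|>s}\sin^2(\omega/2)|\omega|^{-1-2\alpha}d\omega,\qquad\phi(0+)=1,\qquad\phi(s)\ge c\min(1,s^{-2\alpha}).
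\]
So a small fixed $\omega_0$ gives $\sqrt v\ge\min(|a|,R)^\alpha-\eps$ for all $a$.

Thus, for given $I$ and $a$, each inequality in \eqref{eq:windows} fails by more than $2\eps$ with probability at most $C\exp(-n^{c})$. A union bound and the Borel-Cantelli lemma prove \eqref{eq:windows} for $a\in h\mathbb Z$. Changing $a$ by at most $h$ changes $m_I(a)$ by $O(h^{2\nu-\alpha})=o(1)$. This proves the claim.

Now fix a realisation of $\Theta$ with these properties. Let $\bar y$ be the step function which agrees with $y$ at the left endpoint of each $I$. Write $B_t=\beta_t-t\beta_1$ for a Brownian motion $\beta$. Then
\[
\norm{y-\bar y}_{L^2}^2\le\frac{2\Lambda}{k^2}\big(\zeta_1+\dots+\zeta_k+\beta_1^2\big),
\]
where the $\zeta_j$ are independent copies of $\int_0^1\beta_t^2dt$. By Chernoff's bound, $\norm{y-\bar y}^2_{L^2}\le C\Lambda/k\le Ch^{\alpha/2}$ outside an event of probability at most $2e^{-ck}$. This event is negligible, since $k/\Lambda\to\infty$. Off the negligible events, H\"older continuity gives
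\[
|N(y)-N(\bar y)|\le Ch^{\nu-\alpha}\norm{y-\bar y}_{L^2}^\nu=o(1),\qquad N(\bar y)^2=(1+o(1))\frac{K^2}k\sum_Im_I(\bar y|_I)^2.
\]
Apply \eqref{eq:windows}, and use the H\"older continuity of $\sqrt{g_R^-}$ to replace $\bar y$ by $y$. We obtain, uniformly,
\[
\int_0^1g_R^-(y_t)dt-o(1)\le N(y)^2\le\int_0^1g_R^+(y_t)dt+o(1).
\]
The result follows from \eqref{eq:kac} on letting $R\to\infty$.
\end{proof}

\begin{example}[A curve with Brownian angle]
For $\alpha=\frac12$, the ground state is $\mathrm{Ai}(2^{1/3}(|y|-\lambda_{1/2}))$. Thus $\lambda_{1/2}=2^{-1/3}|a_1'|$, where $a_1'=-1.0187\ldots$ is the first zero of the derivative of the Airy function. If the tangent of a planar unit-speed curve makes the angle $K\Theta_t$ with a fixed axis, where $\Theta$ is a Brownian motion, then almost surely
\[
n!\norm{S(\gamma)^n}=\exp\Big(-\big(2^{-5/3}|a_1'|+o(1)\big)K^{4/3}n^{1/3}\Big).
\]
\end{example}

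\end{document}
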